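\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof of Poisson Statistics for the Smallest Spacings\\
in Determinantal Random Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Determinantal point processes go back to Macchi's work on fermions \cite{Ma}.
They describe, among other things, the eigenvalues of many random matrix
ensembles; see the surveys \cite{S1,HKPV}. Their particles repel each other, so
very small spacings are rare. Soshnikov \cite{S2} proved that in the
translation-invariant case the smallest spacings in a long interval obey the
Poisson law. The purpose of this note is to give a short elementary proof of his
theorem.

Let $\xi$ be a random locally finite subset of $\R$, whose elements we call
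particles. We assume that its correlation functions are
\begin{equation}\label{det}
\rho_n(x_1,\dots,x_n)=\det\bigl(g(x_j-x_i)\bigr)_{i,j=1}^n,
\qquad g(x)=\int_{\R}e^{2\pi ixt}\phi(t)\,dt,
\end{equation}
where
\begin{equation}\label{phi}
\phi(t)=\phi(-t),\qquad 0\le\phi\le1,\qquad \int_{\R}(1+t^2)\,\phi(t)\,dt<\infty .
\end{equation}
For example, the indicator of $[-\frac12,\frac12]$ gives the sine process. By a
nearest spacing in $[0,L]$ we mean the distance between two consecutive elements
of $\xi\cap[0,L]$.

\begin{theorem}\label{main}
Assume \eqref{det} and \eqref{phi}, and fix $s>0$. Let $W=W(L)$ be the number of
nearest spacings in $[0,L]$ that are less than $sL^{-1/3}$. As $L\to\infty$, the
law of $W$ converges to the Poisson law with mean $\alpha s^3$, where
\begin{equation}\label{alpha}
\alpha=-\frac13\,g(0)g''(0)
=\frac{4\pi^2}{3}\int_{\R}\phi(t)\,dt\int_{\R}t^2\phi(t)\,dt .
\end{equation}
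\end{theorem}

Write $\eta(L)$ for $L^{1/3}$ times the smallest nearest spacing in $[0,L]$, with
$\eta(L)=\infty$ if there is no spacing.

\begin{theorem}\label{min}
Under the same assumptions, $\Pr(\eta(L)>s)\to e^{-\alpha s^3}$ as $L\to\infty$.
\end{theorem}

These are Theorems 1 and 2 of \cite{S2}, except that \cite{S2} also assumes
$|g(x)|+|g'(x)|=O(|x|^{-1/2-\epsilon})$. We do not need this assumption. (The
minus sign in \eqref{alpha} is missing in the arXiv version of \cite{S2}; the
integral expression there is the same as ours.)

Soshnikov thins the process, expands the cluster functions of the thinned process
in inclusion--exclusion series, and estimates these series. Ben Arous and
Bourgade \cite{BB}, working with the CUE and GUE, simplified this by using
factorial moments and dominated convergence in place of cluster functions. They
retain the thinning and the series, which they control by the Hadamard--Fischer
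inequality, with a separate analysis near the diagonals. For zeros of Gaussian
processes, Feng, G\"otze and Yao \cite{FGY} replace the series by upper and lower
bounds. They also thin the process, and they rely on the clustering estimates of
\cite{AL}. Another route begins with Vinson's moment computation for unitary
ensembles \cite{V}. In the form given to it by Feng and Wei \cite{FW} (see also
\cite{X}), one passes from spacings to all close pairs, and then from the moments
of their number to tuples of disjoint pairs. For rapidly decaying kernels there
is also a general Poisson approximation theorem of Otto \cite{O}, based on Palm
couplings and negative association.

Our proof is also by moments, and it borrows several ideas. That disjoint close
pairs give the main term, through the diagonal blocks of the determinant, is
found in \cite{V,BB}, and our count $A_k$ is essentially the count of disjoint
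pairs in \cite{FW}. Subtraction of neighbouring columns or rows is used in
\cite{S2,BB}, and divided differences are a standard tool for Gaussian zeros
\cite{C,AL}. The simplification is that we compute the moments of $W$ itself,
by a counting inequality (Lemma \ref{count}) whose main term and error terms are
all given by one formula, \eqref{key}. No thinning, cluster functions, series of
correlation functions or Hadamard--Fischer inequality are needed, and no region
near the diagonals has to be treated separately.

Section 2 contains an identity for the correlation functions, and Section 3 the
proofs of Theorems \ref{main} and \ref{min}. Throughout,
$\delta=sL^{-1/3}$. The notation $O(\cdot)$ denotes an upper bound whose constant
does not depend on $L$.

\section{Correlation Functions and Difference Quotients}

Recall the defining property of the correlation functions. For every Borel set
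$S\subset\{x\in\R^n: x_1<\dots<x_n\}$,
\begin{equation}\label{corr}
\E\,\#(S\cap\xi^n)=\int_S\rho_n(x)\,dx .
\end{equation}
By \eqref{phi}, the functions $\phi$, $t\phi$ and $t^2\phi$ are integrable.
Differentiation under the integral sign and the Riemann--Lebesgue lemma therefore
show that
\begin{equation}\label{RL}
g,\ g',\ g''\ \text{ are continuous, bounded, and tend to $0$ at $\pm\infty$.}
\end{equation}
Also $g'(0)=0$, since $g$ is even, and the two expressions in \eqref{alpha} agree.

The next identity extracts the square of any chosen gaps from $\rho_n$. The
chosen gaps are allowed to be adjacent.

\begin{lemma}\label{diff}
Let $x_1<\dots<x_n$ and $J\subset\{2,\dots,n\}$. Put $e_j=1$ and
$h_j=x_j-x_{j-1}$ for $j\in J$, and $e_j=h_j=0$ for $j\notin J$. Then
\[
\rho_n(x_1,\dots,x_n)=\det M\,\prod_{j\in J}h_j^2,
\]
where $M$ is the $n\times n$ matrix with entries
\begin{equation}\label{M}
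M_{ij}=(-1)^{e_i}\int_0^1\!\!\int_0^1
g^{(e_i+e_j)}(x_j-x_i+ah_i-bh_j)\,da\,db .
\end{equation}
\end{lemma}

\begin{proof}
For $f\in C^1(\R)$ let $D_jf=\int_0^1f^{(e_j)}(x_j-bh_j)\,db$. This equals
$f(x_j)$ if $j\notin J$, and $(f(x_j)-f(x_{j-1}))/h_j$ if $j\in J$. Hence
$D_jf=\sum_lT_{jl}f(x_l)$, where $T$ is a triangular matrix with
$\det T=\prod_{j\in J}h_j^{-1}$. The entry $M_{ij}$ is obtained from $g(y-x)$ by
applying $D_i$ in $x$ and $D_j$ in $y$. Thus $M=TGT^{\mathsf T}$, where $G$ is
the matrix in \eqref{det}. Now take determinants.
\end{proof}

\section{Proof of the Main Result}

The plan is to prove that, for every $k\ge1$,
\begin{equation}\label{mom}
\lim_{L\to\infty}\E\binom Wk=\frac{(\alpha s^3)^k}{k!}.
\end{equation}
We first count tuples of particles with $k$ prescribed short gaps, allowing other
particles to lie inside those gaps. We then compare $\binom Wk$ with such counts.

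For $J\subset\{2,\dots,n\}$, let $Z_{n,J}$ be the number of tuples of particles
$0\le x_1<\dots<x_n\le L$ such that $x_j-x_{j-1}<\delta$ for all $j\in J$.

\begin{lemma}\label{tuples}
If $|J|=k$, then $\E Z_{n,J}=O(L^{n-2k})$. If moreover $n=2k$ and
$J=\{2,4,\dots,2k\}$, then $\E Z_{n,J}\to(\alpha s^3)^k/k!$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Write $\E Z_{n,J}$ as an integral by \eqref{corr}, and substitute
\[
x_j=Lu_j\quad(j\notin J),\qquad x_j=x_{j-1}+\delta u_j\quad(j\in J).
\]
The Jacobian is $L^{n-k}\delta^k$, and the domain of integration becomes a set
$U_L\subset[0,1]^n$. Since $h_j=\delta u_j$ for $j\in J$ and $\delta^3=s^3/L$,
Lemma \ref{diff} gives
\begin{equation}\label{key}
\E Z_{n,J}=s^{3k}L^{n-2k}\int_{U_L}\det M\,\prod_{j\in J}u_j^2\,du .
\end{equation}
By \eqref{RL} and \eqref{M}, the entries of $M$ are bounded uniformly in $u$ and
$L$. So is the integrand, and the first claim follows.

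Now let $n=2k$ and $J=\{2,4,\dots,2k\}$. Fix $u\in(0,1)^{2k}$ with
$u_1,u_3,\dots,u_{2k-1}$ distinct. For large $L$, we have $u\in U_L$ if and only
if $u_1<u_3<\dots<u_{2k-1}$. Group the indices into the pairs
$\{1,2\},\dots,\{2k-1,2k\}$. Uniformly in $a$ and $b$, the argument of
$g^{(e_i+e_j)}$ in \eqref{M} tends to $0$ if $i$ and $j$ belong to the same pair,
and to $\pm\infty$ otherwise. By \eqref{RL}, $M$ tends to the block diagonal
matrix with $k$ blocks
\[
\begin{pmatrix}g(0)&g'(0)\\-g'(0)&-g''(0)\end{pmatrix},
\]
each of determinant $3\alpha$. By bounded convergence, the integral in
\eqref{key} tends to
\[
(3\alpha)^k\cdot\frac1{k!}\cdot\Bigl(\int_0^1v^2\,dv\Bigr)^k=\frac{\alpha^k}{k!}.
\qedhere
\]
\end{proof}

Define a \emph{$k$-string} to be a sequence of particles
\[
0\le p_1<q_1\le p_2<q_2\le\dots\le p_k<q_k\le L,
\qquad q_i-p_i<\delta\quad(1\le i\le k).
\]
Let $A_k$ be the number of $k$-strings whose $2k$ entries are distinct, and let
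$B_k$ be the number of the remaining $k$-strings.

\begin{lemma}\label{count}
For every configuration and every $k\ge1$,
\[
A_k-B_{k+1}\le\binom Wk\le A_k+B_k .
\]
\end{lemma}

\begin{proof}
Listing $k$ short nearest spacings from left to right, we see that $\binom Wk$ is
the number of $k$-strings for which no interval $(p_i,q_i)$ contains a particle.
This gives the upper bound.

For the lower bound, take a string counted by $A_k$ whose intervals do contain a
particle. Let $z$ be the leftmost such particle, say $p_i<z<q_i$. Replacing
$p_i,q_i$ by $p_i,z,z,q_i$ produces a string counted by $B_{k+1}$. This map is
injective, because $z$ is the only repeated entry of the new string, and deleting
both copies restores the old one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $A_k=Z_{2k,\{2,4,\dots,2k\}}$, so $\E A_k\to(\alpha s^3)^k/k!$ by
Lemma \ref{tuples}. A string counted by $B_k$ has $n\le2k-1$ distinct entries.
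List them in increasing order, and let $J$ be the set of positions of
$q_1,\dots,q_k$. Each $p_i$ immediately precedes $q_i$ in the list, so the list is
counted by $Z_{n,J}$ and, together with $J$, determines the string. By
Lemma \ref{tuples}, for every $k$,
\[
\E B_k\le\sum_{n\le2k-1}\ \sum_{|J|=k}\E Z_{n,J}=O(L^{-1}).
\]
Taking expectations in Lemma \ref{count} now proves \eqref{mom}.

It is classical that \eqref{mom} implies Poisson convergence. Indeed, by the
Bonferroni inequalities, $\Pr(W=r)$ lies between any two consecutive partial sums
of $\sum_{k\ge r}(-1)^{k-r}\binom kr\E\binom Wk$. Put $\lambda=\alpha s^3$. Letting
first $L$ and then the number of terms tend to infinity, we obtain
\[
\lim_{L\to\infty}\Pr(W=r)=\sum_{k\ge r}(-1)^{k-r}\binom kr\frac{\lambda^k}{k!}
=e^{-\lambda}\frac{\lambda^r}{r!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{min}]
By \eqref{corr}, almost surely no two particles are at distance exactly $\delta$.
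Hence $\Pr(\eta(L)>s)=\Pr(W=0)\to e^{-\alpha s^3}$.
\end{proof}

\noindent\textbf{Remark.} Dropping the decay assumption of \cite{S2} does enlarge
the class of kernels. For instance, let
$\phi(t)=\frac12+\frac12\sum_{j\ge1}2^{-j}\cos(2\pi16^jt)$ on
$[-\frac12,\frac12]$, and $\phi=0$ elsewhere. Then \eqref{phi} holds, but
$g(x)=\frac14x^{-1/4}$ at the points $x=16^j$, $j\ge1$.

\end{document}
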